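\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Traffic Flow on a Road Network\\ without Variation Estimates at Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the conservation law of traffic flow on a network whose junctions
distribute the cars in fixed proportions and maximize the flux. The main
theorem of the 2002 preprint of Coclite and Piccoli asserts existence,
uniqueness and $L^1$ contraction of solutions. We give a short proof of the
existence part, for measurable data and junctions of any size. It rests on the
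lower semicontinuity of demand and supply, which follows from one entropy
inequality.

The other two assertions are false. This was known for the contraction. We show
that uniqueness and continuous dependence also fail, for smooth data and a
single junction with two incoming and two outgoing roads.
\end{abstract}

\section{Introduction}

In the model of Lighthill and Whitham \cite{LW} and Richards \cite{R}, the
density $\rho\in[0,1]$ of cars on a road obeys
\begin{equation}\label{eq:cl}
\rho_t+f(\rho)_x=0,
\end{equation}
where the flux $f$ is concave, vanishes at $0$ and $1$, and is largest at a
density $\sigma$. On a network, a setting first analyzed by Holden and Risebro
\cite{HR}, one must also say what happens at the junctions. Coclite and Piccoli
\cite{CP} proposed two rules:
\begin{description}
\item[(A)] each incoming flux is split among the outgoing roads in given
proportions;
\item[(B)] the total flux is the largest one that (A) and the roads allow.
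\end{description}
Their main result \cite[Theorem 8.2]{CP} concerns a smooth $f$ with $f''<0$ and
junctions with at most two incoming and two outgoing roads. It makes three
assertions.
\begin{description}
\item[(I)] Every datum in $L^1_{loc}$ has an admissible solution, which is a
limit of solutions for fluxes $f_\nu\to f$ having a corner at $\sigma$. It
stays in $L^1$ if the datum is in $L^1$.
\item[(II)] This solution is unique: the limit is independent of the sequence
$f_\nu$.
\item[(III)] The $L^1$ distance between two such solutions never exceeds its
initial value.
\end{description}
\emph{The theorem cannot be proved as stated, because {\rm (II)} and
{\rm (III)} are false.} We prove (I) in Theorem \ref{th:main}, with convergence
along a subsequence. Theorem \ref{th:counter} disproves (II) and (III), and
shows that the subsequence cannot be avoided. Our version of (I) allows any
number of roads and any distribution matrix. It also gives rules (A) and (B)
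for all data, whereas \cite{CP} imposes them only on solutions of bounded
variation.

The journal version of \cite{CP}, written with Garavello \cite{CGP}, retains
existence and shows that Lipschitz dependence on the data fails. Garavello and
Piccoli \cite{GP} later proved existence for larger junctions. Both proofs use
wave front tracking. Their main task is to bound the total variation of the
flux, which requires a study of the interactions of waves with a junction.
Existence proofs that need no such bound are known for other junction rules
\cite{ACD,Ho}, but those rules are $L^1$ contractive.

Our proof uses no interaction estimates. Away from the junctions, compactness
comes from the regularizing effect of a concave flux. At a junction we are
content with weak convergence of the fluxes. This suffices for (A), which is
linear. Rule (B) says that a linear function of the fluxes equals a
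nondecreasing function of the demands and supplies of the roads, and the
inequality ``$\le$'' is automatic. So it is enough that demands and supplies
cannot jump up in the limit, and this follows from the entropy inequality for
$(k-\rho)^+$. The argument takes Sections \ref{sec:riemann} to \ref{sec:exist},
and quotes only three standard facts about a single road.

Several ingredients are borrowed. The Riemann solver is that of \cite{CP},
written with the demand and supply of Lebacque \cite{Le}. The approximations
use Godunov's averaging \cite{Go}, but only in the cell next to each junction.
Entropy inequalities up to a boundary go back to \cite{BLN,DL}. We have not
seen them used to pass to the limit in (B).

As for uniqueness, Bressan and Yu \cite{BY} showed that junction models with
variable turning preferences can be ill posed, for measurable data at one
junction and for data of small variation on larger networks (see also the
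account in \cite{BN}). Our example is in the same spirit, but has one junction,
a constant matrix and smooth data. We know of no earlier example of this kind.

Section \ref{sec:def} fixes the definitions, and Section \ref{sec:riemann}
solves the Riemann problem. The approximate solutions are built in Section
\ref{sec:alg}. Section \ref{sec:est} contains the semicontinuity estimate, from
which existence is deduced in Section \ref{sec:exist}. Boundary data and
traffic lights are treated in Section \ref{sec:time}. Appendix \ref{app:queue}
describes the queue on one road, and Appendix \ref{app:counter} gives the
counterexample. The existence proof does not use the appendices.

\section{Basic Definitions}\label{sec:def}

A network consists of finitely many roads $I_l=[a_l,b_l]$, possibly unbounded.
Until Section \ref{sec:time}, each finite endpoint belongs to exactly one
junction. When a junction is fixed, we call $I_1,\dots,I_n$ its incoming roads
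and $I_{n+1},\dots,I_{n+m}$ its outgoing roads, and we index them by $i$ and
$j$ respectively. The junction carries a matrix $A=(\alpha_{ji})$ with
$\alpha_{ji}\ge0$ and $\sum_j\alpha_{ji}=1$. Our hypothesis on the flux is
\begin{itemize}
\item[$(\mathcal H)$] $f:[0,1]\to\R$ is strictly concave and Lipschitz with
constant $C$, and $f(0)=f(1)=0$.
\end{itemize}
We write $\sigma$ for the maximum point of $f$. Hypothesis $(\mathcal H)$ covers
both classes used in \cite{CP}. In class $(\mathcal F)$ the flux is smooth with
$f''<0$ on $[0,1]$. In class $(\mathcal F1)$ it is smooth except at $\sigma$,
and $|f'|$ is bounded away from zero.

An \emph{entropy solution} on a road is a function
$\rho\in C([0,T];L^1_{loc})$ with values in $[0,1]$ that satisfies
\eqref{eq:cl} and, for every constant $w\in[0,1]$,
\begin{equation}\label{eq:kato}
\partial_t(w-\rho)^+
+\partial_x\big(\one_{\{\rho<w\}}(f(w)-f(\rho))\big)\le0
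\end{equation}
as distributions in the interior of the road. We use the following facts.

\begin{itemize}
\item[\bf(R1)] (Kru\v zkov \cite{K}; see \cite[Chapter 6]{B}.) Each measurable
datum $\R\to[0,1]$ has a unique entropy solution on $\R$. Inequality
\eqref{eq:kato} holds for any two entropy solutions $\rho,w$ on a road. If the
road contains $[x_1-Ct,x_2+Ct]$, then
\[
\|\rho(t)-w(t)\|_{L^1(x_1,x_2)}\le\|\rho(0)-w(0)\|_{L^1(x_1-Ct,\,x_2+Ct)}.
\]

\item[\bf(R2)] (The Lax--Oleinik formula \cite{La}.) Let $U_f(p)$ be the maximum
point of $k\mapsto f(k)-pk$ on $[0,1]$. For $t>0$, an entropy solution on $\R$
has the form $\rho(t,x)=U_f(p(t,x))$, where $|p|\le C$ and
$x\mapsto p(t,x)-x/t$ is nonincreasing.

\item[\bf(R3)] (Vasseur \cite{V}; Panov \cite{P} for nonsmooth $f$.) If $b$ is a
finite right endpoint, an entropy solution $\rho(\cdot,x)$ has an essential
limit $\rho(\cdot,b-)$ in $L^1(0,T)$ as $x\uparrow b$. The same holds at a left
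endpoint.
\end{itemize}
Since the maximum point in (R2) is unique,
\begin{equation}\label{eq:U}
U_{f_\nu}(p_\nu)\to U_f(p)\qquad
\text{if $f_\nu\to f$ uniformly and $p_\nu\to p$.}
\end{equation}
Fact (R2) is usually stated for class $(\mathcal F)$. It extends to
$(\mathcal H)$ by smoothing $f$ and using \eqref{eq:U} and Helly's theorem. By
(R3), we may test \eqref{eq:cl} and \eqref{eq:kato} with Lipschitz functions
that do not vanish at the ends of the road.

The \emph{demand} and the \emph{supply} of a density $u$ are
\[
D(u)=f(\min\{u,\sigma\}),\qquad S(u)=f(\max\{u,\sigma\}).
\]
The reflection $(x,\rho)\mapsto(-x,1-\rho)$, with new flux $f(1-\cdot)$,
exchanges incoming with outgoing roads and demand with supply. Given entropy
solutions on the roads of a junction, we put
\[
\begin{aligned}
\gamma_i(t)&=f(\rho_i(t,b_i-)),&\qquad c_i(t)&=D(\rho_i(t,b_i-)),\\
\gamma_j(t)&=f(\rho_j(t,a_j+)),& c_j(t)&=S(\rho_j(t,a_j+)).
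\end{aligned}
\]
For $c\in[0,+\infty[^{\,n+m}$, let
\[
\Omega(c)=\Big\{y\in\R^n:\ 0\le y_i\le c_i,\ \ \sum_i\alpha_{ji}y_i\le c_j
\ \text{ for all }i,j\Big\},\qquad
M(c)=\max_{y\in\Omega(c)}\sum_i y_i .
\]

\begin{definition}\label{def:adm}
A family of entropy solutions, one on each road, is an \emph{admissible
solution} if at every junction and for a.e.\ $t$
\[
{\rm(A)}\quad\gamma_j(t)=\sum_i\alpha_{ji}\gamma_i(t)\ \text{ for all }j,
\qquad\qquad
{\rm(B)}\quad\sum_i\gamma_i(t)=M(c(t)).
\]
\end{definition}

Since $f\le D$ and $f\le S$, rule (A) alone gives
$(\gamma_1,\dots,\gamma_n)\in\Omega(c)$. Hence it gives the inequality
``$\le$'' in (B).

\begin{remark}
Rule (A) implies the conservation of cars at the junction, and $\Omega(c)$ is
the set over which the flux is maximized in \cite[Section 3]{CP}. Thus
Definition \ref{def:adm} agrees with that of \cite{CP} for solutions of bounded
variation. For other solutions it is stronger, since \cite{CP} then asks only
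for conservation.
\end{remark}

\section{The Riemann Problem}\label{sec:riemann}

The following construction is that of \cite[Theorem 3.1]{CP}. We do not need
the maximum point to be unique.

\begin{lemma}\label{lem:riemann}
Fix a junction and constants $u_1,\dots,u_{n+m}\in[0,1]$. There are constants
$\hat u_l\in[0,1]$ with the following property. For each $l$, solve the Riemann
problem on $\R$ with state $u_l$ on the side of the road and $\hat u_l$ beyond
the junction. Then these solutions satisfy {\rm(A)} and {\rm(B)} for $t>0$.
\end{lemma}

\begin{proof}
Put $c^0_i=D(u_i)$ and $c^0_j=S(u_j)$. Choose a maximum point $y$ of
$\sum_iy_i$ on $\Omega(c^0)$, and let $y_j=\sum_i\alpha_{ji}y_i$. Take
$\hat u_i\ge\sigma$ and $\hat u_j\le\sigma$ with $f(\hat u_l)=y_l$. The solution
of a Riemann problem with left state $u$ and right state $v$ has flux
$\min\{D(u),S(v)\}$ at the position of the initial jump. Hence $\gamma_l=y_l$
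for all $l$, and (A) holds.

If $y_l=c^0_l$, then $c_l\le c^0_l$. This is obvious when $c_l^0=f(\sigma)$.
Otherwise $u_l$ and $\hat u_l$ form a stationary shock, so the trace is $u_l$.
Thus every $y'\in\Omega(c)$ satisfies those constraints of $\Omega(c^0)$ that
are active at $y$. It follows that $y+s(y'-y)\in\Omega(c^0)$ for small $s>0$.
Therefore $\sum_iy'_i\le\sum_iy_i$, which gives (B).
\end{proof}

\section{The Approximation Algorithm}\label{sec:alg}

Let $\eps>0$ be such that every road is longer than $4C\eps$. An \emph{end cell}
is an interval of length $2C\eps$ in a road, adjacent to one of its finite
endpoints. At each of the times $0,\eps,2\eps,\dots$ we do the following.
\begin{enumerate}
\item Replace the density in each end cell by its mean value.
\item At each junction, apply Lemma \ref{lem:riemann} to these mean values.
\item Extend the density of each road to $\R$ by the resulting constants
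$\hat u_l$. Solve the Cauchy problem on $\R$ for a time $\eps$, and restrict the
solution to the road.
\end{enumerate}
By (R1), within distance $C\eps$ of a junction the result of step 3 is the
solution of Lemma \ref{lem:riemann}. So every measurable datum has an
$\eps$-solution, in the following sense.

\begin{definition}
For $\eps>0$, an \emph{$\eps$-solution} is an admissible solution between
consecutive multiples of $\eps$, which at these times is changed only by
step 1. A \emph{$0$-solution} is an admissible solution.
\end{definition}

\begin{lemma}\label{lem:compact}
Let $f_\nu$ and $f$ satisfy $(\mathcal H)$ with the same $C$, and let
$f_\nu\to f$ uniformly. Let $0\le\eps_\nu\to0$, and let $\rho^\nu$ be
$\eps_\nu$-solutions for $f_\nu$ whose data converge to $\bar\rho$ in
$L^1_{loc}$. Then a subsequence converges in $L^1_{loc}$, uniformly for
$t\in[0,T]$. On each road the limit $\rho$ is an entropy solution for $f$ with
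datum $\bar\rho$.
\end{lemma}

\begin{proof}
Fix a compact interval $I'$ in the interior of a road, and $\delta>0$ such that
$I'$ is farther than $2C\delta$ from the endpoints. For large $\nu$ and any
$t_0$, fact (R1) shows that on $[t_0,t_0+\delta]\times I'$ the function
$\rho^\nu$ equals the solution on $\R$ with datum $\rho^\nu(t_0)$, extended by
zero.

For $t\le\delta$ take $t_0=0$. Applying (R1) to translates, we see that the
functions $\rho^\nu(t)$ are equicontinuous under translations in $L^1(I')$. For
$t\ge\delta$ take $t_0=t-\delta$. By (R2), $\rho^\nu(t)=U_{f_\nu}(p)$ with $p$
in a fixed bounded subset of $BV(I')$. By the theorems of Kolmogorov--Riesz and
Helly, and by \eqref{eq:U}, all the $\rho^\nu(t)$ lie in one compact subset of
$L^1(I')$.

The equation makes the maps $t\mapsto\rho^\nu(t)$ uniformly Lipschitz in
$W^{-1,\infty}(I')$. By this compactness they are equicontinuous in $L^1(I')$.
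Ascoli's theorem and a diagonal argument give the subsequence, and
\eqref{eq:cl} and \eqref{eq:kato} pass to the limit.
\end{proof}

\section{Estimates on Demand and Supply}\label{sec:est}

The traces of $\rho^\nu$ at a junction need not converge to those of $\rho$.
The next lemma shows what survives in the limit. The quantities $\gamma^\nu_l$
and $c^\nu_l$ are computed from $\rho^\nu$ with the flux $f_\nu$, whose demand
function is denoted by $D_\nu$.

\begin{lemma}\label{lem:lsc}
Let $\rho^\nu\to\rho$ as in Lemma \ref{lem:compact}. For every road $I_l$ of a
junction,
\[
\gamma_l^\nu\rightharpoonup\gamma_l\ \text{ weakly$^*$ in }L^\infty(0,T),
\qquad\quad (c_l-c^\nu_l)^+\to0\ \text{ in }L^1(0,T).
\]
\end{lemma}

\begin{proof}
By reflection, it suffices to consider an incoming road. We put its endpoint at
$x=0$ and drop the index $l$. Fix $0\le\varphi\in C^1_c(]0,T[)$ and a small
$\eta>0$. Let $\chi(x)$ be $0$ for $x\le-2\eta$, $1$ for $x\ge-\eta$, and affine
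in between. Write
\[
\langle g\rangle_\eta
=\frac1\eta\int_0^T\!\!\int_{-2\eta}^{-\eta}\varphi(t)\,g(t,x)\,dx\,dt .
\]
For large $\nu$, the function $\chi$ is constant on each end cell. So averaging
does not change $\int\chi\rho^\nu dx$ and, by Jensen's inequality, does not
increase $\int\chi\,(k-\rho^\nu)^+dx$ for any constant $k$.

Testing the equation with $\varphi\chi$ gives
\begin{equation}\label{eq:flux}
\Big|\int_0^T\varphi\,\gamma^\nu dt-\langle f_\nu(\rho^\nu)\rangle_\eta\Big|
\le2\eta\|\varphi'\|_{L^1}.
\end{equation}
Let $\nu\to\infty$ and then $\eta\to0$. This proves the first assertion.

Now fix $0\le\lambda<f(\sigma)$. For large $\nu$ there is a $k$ on the
increasing branch of $f_\nu$ with $f_\nu(k)=\lambda$. The entropy flux of
$(k-u)^+$ is
\[
\one_{\{u<k\}}\big(f_\nu(k)-f_\nu(u)\big)=\big(\lambda-D_\nu(u)\big)^+ .
\]
Testing \eqref{eq:kato} with $\varphi\chi$ therefore gives
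\begin{equation}\label{eq:demand}
\int_0^T\varphi\,(\lambda-c^\nu)^+dt\le
\big\langle(\lambda-D_\nu(\rho^\nu))^+\big\rangle_\eta
+2\eta\|\varphi'\|_{L^1}.
\end{equation}
Since $D(u)=\max_{[0,u]}f$, we have $D_\nu\to D$ uniformly. Letting
$\nu\to\infty$ and then $\eta\to0$, we obtain
\[
\limsup_{\nu\to\infty}\int_0^T\varphi\,(\lambda-c^\nu)^+dt
\le\int_0^T\varphi\,(\lambda-c)^+dt .
\]
The factors multiplying $\varphi$ are bounded, so this extends to every
nonnegative $\varphi\in L^1$. For $\varphi=\one_{\{c>\lambda\}}$ the right side
vanishes. Hence $\one_{\{c>\lambda\}}(\lambda-c^\nu)^+\to0$ in $L^1$. Finally,
for any $\delta>0$,
\[
(c-c^\nu)^+\le\delta+\sum_\lambda\one_{\{c>\lambda\}}(\lambda-c^\nu)^+,
\]
where $\lambda$ runs over the finitely many multiples of $\delta$ in
$[0,f(\sigma)[$. The second assertion follows.
\end{proof}

\section{Existence of Solutions}\label{sec:exist}

\begin{theorem}\label{th:main}
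Let $f$ satisfy $(\mathcal H)$ and let $T>0$. On an arbitrary network, let
$\bar\rho$ be a measurable datum with values in $[0,1]$.
\begin{itemize}
\item[\rm(a)] There is an admissible solution on $[0,T]$ with datum $\bar\rho$.
If $\bar\rho\in L^1$, every such solution has $\rho(t)\in L^1$ for all $t$.
\item[\rm(b)] Let $f_\nu$ satisfy $(\mathcal H)$ with a common Lipschitz
constant, and let $f_\nu\to f$ uniformly. Let $\rho^\nu$ be any admissible
solutions for $f_\nu$ whose data converge to $\bar\rho$ in $L^1_{loc}$. Then a
subsequence converges in $C([0,T];L^1_{loc})$ to an admissible solution for $f$
with datum $\bar\rho$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), apply Lemma \ref{lem:compact} with $f_\nu=f$ to the approximations of
Section \ref{sec:alg}. For (b), apply it with $\eps_\nu=0$. In both cases we
must check (A) and (B) for the limit $\rho$.

Fix a junction. Rule (A) is linear in the fluxes, so it holds by Lemma
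\ref{lem:lsc}. In particular $\sum_i\gamma_i\le M(c)$ a.e.

By the same lemma, along a further subsequence we have
$\liminf c^\nu_l(t)\ge c_l(t)$ for all $l$ and a.e.\ $t$. At such a time, if
$y\in\Omega(c)$ and $0<s<1$, then $sy\in\Omega(c^\nu)$ for large $\nu$. Hence
$\liminf M(c^\nu)\ge M(c)$ a.e. Rule (B) for $\rho^\nu$ and Fatou's lemma give
\[
\int_0^T\sum_i\gamma_i\,dt=\lim_{\nu\to\infty}\int_0^T\sum_i\gamma^\nu_i\,dt
=\lim_{\nu\to\infty}\int_0^TM(c^\nu)\,dt\ge\int_0^TM(c)\,dt .
\]
So $\sum_i\gamma_i=M(c)$ a.e., which is (B).

Lastly, by (R1) with $w=0$, the integral of $\rho(t)$ over the points farther
than $Ct$ from the junctions is at most $\|\bar\rho\|_{L^1}$. The remaining
points form a bounded set, on which $\rho\le1$.
\end{proof}

Assertion (I) follows: apply (a) to the fluxes $f_\nu$ of class $(\mathcal F1)$,
and then apply (b).

\begin{remark}
The trace theorem (R3) serves only to give a meaning to (A) and (B) for rough
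solutions. It is not needed for existence in the weaker sense of \cite{CP}.
Indeed, the approximations of Section \ref{sec:alg} have explicit traces, and
the limit has traces whenever it has bounded variation in $x$. In the remaining
case only the conservation of cars is required, and it follows from
\eqref{eq:flux}.
\end{remark}

\section{Boundary Data and Time Dependent Traffic}\label{sec:time}

Suppose that $a_l$ is a finite endpoint which belongs to no junction, and that a
measurable boundary datum $\psi(t)\in[0,1]$ is given there. The boundary
condition of \cite{BLN} can be written as follows \cite{DL}:
\[
f(\rho_l(t,a_l+))=\min\{D(\psi(t)),\,S(\rho_l(t,a_l+))\}.
\]
This is (A) and (B) for a junction with $n=m=1$, whose incoming road is replaced
by the prescribed demand $c_1=D(\psi)$. In the algorithm we use the mean of
$c_1$ over the current time step. In (b) we use $D_\nu(\psi)$. In either case
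$c_1^\nu\to c_1$ in $L^1$, and the constraint $\gamma_1^\nu\le c_1^\nu$ passes
to the weak limit. The proof of Theorem \ref{th:main} then applies unchanged.
Right endpoints are treated by reflection.

Theorem \ref{th:main} asks no regularity of the datum, so the construction can
be restarted at any time. This gives existence for matrices that are piecewise
constant in time, and for traffic lights with finitely many switches in
$[0,T]$. While its light is red, a road is detached from the junction and given
the boundary datum $1$.

\appendix

\section{Appendix: The Queue on a Road}\label{app:queue}

To analyze the counterexample we compare a road with the same road discharging
freely. The resulting description is familiar from link models of traffic
\cite{HPS,J}. We give a direct proof.

\begin{lemma}\label{lem:queue}
Let $f$ satisfy $(\mathcal H)$. Let $\rho$ and $w$ be entropy solutions on
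$]-\infty,0]$ with the same datum, and assume $w\le\sigma$. Put
$v=f(w(\cdot,0-))$, $\gamma=f(\rho(\cdot,0-))$, $c=D(\rho(\cdot,0-))$ and
\[
q(t)=\int_0^t(v-\gamma)\,ds=\int_{-\infty}^0(\rho-w)(t,x)\,dx .
\]
Then $q\ge0$, $c\ge v$ a.e., and $c=f(\sigma)$ a.e.\ on $\{q>0\}$.

By reflection the same conclusions hold on $[0,+\infty[$, with $w\ge\sigma$,
with $S$ in place of $D$, and with $q(t)=\int_0^t(v-\gamma)\,ds$.
\end{lemma}

\begin{proof}
By (R1), $\rho=w$ for $x<-Ct$. Since $w\le\sigma$, the flux in \eqref{eq:kato}
is nonnegative. So $\int(w-\rho)^+dx$ does not increase, and $\rho\ge w$. This
gives $q\ge0$ and $c\ge v$.

The function $Q(t,x)=\int_{-\infty}^x(\rho-w)(t,\xi)\,d\xi$ is Lipschitz and
nonnegative, and it vanishes at $t=0$. Moreover
\[
Q_x=\rho-w,\qquad Q_t=f(w)-f(\rho),\qquad Q(t,0)=q(t).
\]
Use $Q$ as a test function in
$\partial_t(\sigma-\rho)^++\partial_x(f(\sigma)-D(\rho))\le0$, and drop the
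nonnegative term at $t=T$. We get
\[
\int_0^Tq\,(f(\sigma)-c)\,dt\le\iint_{\{\rho<\sigma\}}
\Big[(f(\sigma)-f(\rho))(\rho-w)-(\sigma-\rho)(f(\rho)-f(w))\Big]dx\,dt .
\]
The bracket is nonpositive, because $w\le\rho<\sigma$ and $f$ is concave. Hence
$q\,(f(\sigma)-c)=0$ a.e.
\end{proof}

\section{Appendix: Failure of Uniqueness and Stability}\label{app:counter}

Let $f$ be any flux of class $(\mathcal F)$. After rescaling time we may assume
$f(\sigma)=1$. We take $T=1$ and $C=1+\max|f'|$. The network has one junction,
with $I_1=I_2=\,]-\infty,0]$, $I_3=I_4=[0,+\infty[$ and
\[
A=\begin{pmatrix}\alpha_{31}&\alpha_{32}\\ \alpha_{41}&\alpha_{42}\end{pmatrix}
=\begin{pmatrix}1/4&1/2\\3/4&1/2\end{pmatrix}.
\]
This matrix satisfies all the hypotheses of \cite{CP}.

\begin{theorem}\label{th:counter}
There are a smooth, compactly supported datum $\bar\rho$ and a number
$\delta>0$ with the following properties.
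\begin{itemize}
\item[\rm(a)] There are fluxes $f^\pm_\nu$ of class $(\mathcal F1)$, with
maximum at $\sigma$, which converge to $f$ in $W^{1,\infty}$ and are such that
any admissible solutions $\rho^{\nu,\pm}$ for $f_\nu^\pm$ with datum $\bar\rho$
satisfy
\begin{equation}\label{eq:gap}
\|\rho_2^{\nu,+}(1)-\rho_2^{\nu,-}(1)\|_{L^1(-C,0)}\ge\delta
\qquad\text{for all }\nu.
\end{equation}
Consequently $\bar\rho$ has two different admissible solutions for $f$, one a
limit of solutions for the $f^+_\nu$ and the other a limit of solutions for the
$f^-_\nu$.
\item[\rm(b)] There are smooth, compactly supported data
$\bar\rho^{\nu,\pm}\to\bar\rho$ in $L^1$ such that any admissible solutions
$\rho^{\nu,\pm}$ for $f$ with these data satisfy \eqref{eq:gap}.
\end{itemize}
\end{theorem}

Part (a) disproves (II), and interlacing the two sequences shows that a
subsequence is needed in (I). Part (b) disproves (III), however the solutions
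are selected.

We perturb the fluxes $(\gamma_1,\dots,\gamma_4)=(1,\frac12,\frac12,1)$, at
which all four constraints can be active. An equilibrium of this type appears in
\cite[Appendix B]{CP}. The flux arriving on road 2 will oscillate around
$\frac12$. In one solution it passes unchanged, and room opens up on road 3. In
the other, road 3 stays congested and a queue forms on road 2.

For a small $\kappa>0$, define
\[
Z(t)=\kappa\,e^{-1/t}\sin^2(20/t)\quad(t>0),\qquad Z(t)=0\quad(t\le0),\qquad
v=\tfrac12+Z'.
\]
Then
\begin{equation}\label{eq:Z}
0\le5Z(t)\le\int_0^t|Z'|\,ds .
\end{equation}
Indeed, let $G(s)=Z(1/s)$ and $\tau=\pi/20$. We have $G(s+\tau)=e^{-\tau}G(s)$,
and $G$ vanishes somewhere in each closed interval of length $\tau$. So its
variation on $[s,+\infty[$ is at least
$\sum_{k\ge0}e^{-k\tau}G(s)\ge G(s)/\tau\ge5G(s)$.

Take $\kappa$ so small that $|Z'|<1/4$, and define $\omega(s)<\sigma$ by
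$f(\omega(s))=v(s)$. Note that $(1+|s|)|\omega'(s)|=O(\kappa)$ uniformly in $s$.
So, for small $\kappa$ and every $t\in[0,1]$, the map
$s\mapsto(t-s)f'(\omega(s))$ is a diffeomorphism of $\R$. The method of
characteristics,
\[
w_2\big(t,(t-s)f'(\omega(s))\big)=\omega(s),
\]
then defines a smooth solution $w_2$ of \eqref{eq:cl} on $[0,1]\times\R$. It
satisfies $f(w_2(t,0))=v(t)$, and its range lies in a compact subset of
$]0,\sigma[$.

On the other roads put $w_1=w_4=\sigma$ and $w_3=r$, where $r\in\,]\sigma,1[$ is
a constant. Fix a smooth, compactly supported cutoff $\zeta$ with values in
$[0,1]$ and equal to $1$ for $|x|\le3C$. Let $\bar\rho^{\,r}$ be the datum with
components $\zeta\,w_l(0,\cdot)$.

\begin{lemma}\label{lem:select}
Let $\tilde f$ satisfy $(\mathcal H)$ with constant $C$, attain the maximum
value $1$ at $\sigma$, and equal $f$ on the range of $w_2$. Put
$\theta=\tilde f(r)-\frac12$, and assume $0<|\theta|<\frac14$. Then every
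admissible solution for $\tilde f$ with datum $\bar\rho^{\,r}$ satisfies
\[
\int_{-C}^0(\rho_2-w_2)(1,x)\,dx=
\begin{cases}0&\text{if }\theta>0,\\ Z(1)+2|\theta|&\text{if }\theta<0.\end{cases}
\]
\end{lemma}

\begin{proof}
By (R1), $\rho_l=w_l$ for $C<|x|<2C$. So we may replace $\rho_l$ by $w_l$ for
$|x|>C$, and then apply Lemma \ref{lem:queue} on each road. It gives
$c_1=c_4=1$ and, almost everywhere,
\begin{align*}
c_2&\ge v,& q_2(t)&=\int_0^t(v-\gamma_2)\,ds\ge0,& c_2&=1\ \text{ where }q_2>0,\\
c_3&\ge\tfrac12+\theta,& q_3(t)&=\int_0^t(\tfrac12+\theta-\gamma_3)\,ds\ge0,&
c_3&=1\ \text{ where }q_3>0.
\end{align*}
The integral in the statement is $q_2(1)$.

We first solve the maximization problem. Let $g(y)=\min\{1,(4-2y)/3\}$ and
$h(y)=g(y)/4+y/2$. The function $h$ is increasing, with $h(0)=\frac14$ and
\[
h(\tfrac12+s)=\tfrac12+\min\{s/2,\,s/3\}=\tfrac12+(5s-|s|)/12 .
\]
For $y=\min\{c_2,h^{-1}(c_3)\}$, the point $(g(y),y)$ lies in $\Omega(c)$. At
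this point the constraint of road 1 or of road 4 is active, with normal $(1,0)$
or $(\frac34,\frac12)$. So is the constraint of road 2 or of road 3, with normal
$(0,1)$ or $(\frac14,\frac12)$. In each of the four cases the two normals are
independent, and $(1,1)$ is a combination of them with positive coefficients.
Hence $(g(y),y)$ is the only maximum point, and
\begin{equation}\label{eq:LP}
\gamma_2=\min\{c_2,h^{-1}(c_3)\},\qquad\gamma_3=h(\gamma_2).
\end{equation}

Put $y^*=v$ if $\theta>0$, and $y^*=h^{-1}(\frac12+\theta)=\frac12+2\theta$ if
$\theta<0$. It suffices to show that $\gamma_2=y^*$ a.e.\ on $[0,1]$. Let
$[0,t_0]$ be the largest interval on which this holds, and suppose $t_0<1$.

Assume $\theta>0$. Then $c_3\ge h(v)$ a.e.\ on a right neighborhood of $t_0$. If
$t_0=0$, this holds because $h(v(0))=\frac12<\frac12+\theta$. If $t_0>0$, it
holds because $c_3=1$ near $t_0$, since by \eqref{eq:Z}
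\[
q_3(t_0)=\theta t_0+\frac1{12}\Big(\int_0^{t_0}|Z'|\,ds-5Z(t_0)\Big)>0 .
\]
By \eqref{eq:LP}, $\gamma_2\ge v$ on that neighborhood. As $q_2(t_0)=0$ and
$q_2\ge0$, this forces $\gamma_2=v$ there, which contradicts the choice of
$t_0$.

Assume $\theta<0$. Then $c_2\ge y^*$ a.e.\ on a right neighborhood of $t_0$. If
$t_0=0$, this holds because $v(0)=\frac12>y^*$. If $t_0>0$, it holds because
$q_2(t_0)=Z(t_0)+2|\theta|t_0>0$, so that $c_2=1$ near $t_0$. By \eqref{eq:LP},
$\gamma_2\ge y^*$ and $\gamma_3\ge\frac12+\theta$ on that neighborhood. As
$q_3(t_0)=0$ and $q_3\ge0$, both are equalities. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $r_0>\sigma$ satisfy $f(r_0)=\frac12$. Put $\bar\rho=\bar\rho^{\,r_0}$ and
$\delta=Z(1)>0$. Throughout, $\nu$ runs over sufficiently large integers.

(a) Choose functions $\phi^\pm$ that are smooth on $[0,\sigma]$ and on
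$[\sigma,1]$, equal $-|u-\sigma|$ near $\sigma$, vanish at $0$, at $1$ and on
the range of $w_2$, and satisfy $\phi^\pm(r_0)=\pm1$. Put
$f^\pm_\nu=f+\phi^\pm/\nu$. These fluxes are strictly concave, with one-sided
slopes $1/\nu$ and $-1/\nu$ at $\sigma$, so they are of class $(\mathcal F1)$.
Lemma \ref{lem:select} applies with $\theta=\pm1/\nu$ and gives \eqref{eq:gap}.
By Theorem \ref{th:main}, the solutions $\rho^{\nu,\pm}$ exist and converge,
along a common subsequence, to admissible solutions for $f$. By \eqref{eq:gap}
the two limits differ.

(b) Take the data $\bar\rho^{\,r}$ with $r>\sigma$ and $f(r)=\frac12\pm1/\nu$,
and apply Lemma \ref{lem:select} with $\tilde f=f$.
\end{proof}

\begin{remark}
The proof of stability in \cite{CP} relies on \cite[Lemma 6.1]{CP}, which states
that the total variation of the flux does not increase. The proof of that lemma
examines waves that reach the junction along an incoming road, and the statement
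fails for waves on outgoing roads. In the junction above, take $c_1=c_2=c_4=1$
and $\frac14<c_3<\frac12$. By \eqref{eq:LP}, a small wave on road 3 that changes
$c_3$ by $s$ changes $\gamma_2$ by $2s$ and $\gamma_4$ by $s$. The variation of
the flux is thus tripled.
\end{remark}

\end{document}
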